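\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\DB{\overline{\Delta}}
\def\id{\mathrm{id}}
\def\QM{{\mathbf Q}}
\def\ZM{{\mathbf Z}}
\def\des{\mathrm{des}}

\begin{document}

\title[An optimal forest formula]{Connected Hopf algebras and the optimality of the forest formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menous and Patras extended Zimmermann's forest formula for the antipode to right-handed polynomial Hopf algebras in characteristic zero. We extend it to every connected Hopf algebra over every commutative ring, and to all convolution powers of the identity. We then prove that it is optimal: for each word length, there is a Hopf algebra on which every other universal formula has strictly more terms.

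For polynomial Hopf algebras with nonnegative structure constants, we give a second formula. It never has more terms than the forest formula, and has fewer unless the algebra is right-handed. Finally, no universal formula avoids all cancellations between terms of opposite signs. For hypergraphs, no combinatorial formula does so unless the polynomial hierarchy collapses.
\end{abstract}

\maketitle

\section*{Introduction}

The antipode of a connected Hopf algebra can be obtained from a geometric series in the convolution algebra (the Dyson--Salam, or Takeuchi, formula) or by recursion (the Bogoliubov formula). For Feynman diagrams, Zimmermann's forest formula gives the same result with far fewer terms, see \cite{FG}. It is usually regarded as depending on special features of the coproduct, and is often called optimal. This article determines where it holds, and in which sense it is optimal.

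Our starting point is the theorem of F. Menous and F. Patras \cite{MP}. They proved a forest formula for conilpotent polynomial Hopf algebras $S(V)$, over a field of characteristic zero, that are \emph{right-handed}: $\DB(V)\subset V\otimes S(V)$. A. Celestino and F. Patras \cite{CP} supplied a missing symmetry factor and treated other iterated coproducts. Earlier, building on \cite{HS}, H. Einziger \cite{Ei} had obtained a forest formula for commutative incidence Hopf algebras of posets, and shown that it has no cancellations exactly when a one-sidedness condition of this kind holds. Tree formulas are known for several particular noncommutative Hopf algebras \cite{AEP,BFK,CV}, and there are related expansions for post-Lie and Lie-graph algebras \cite{Li,CaV}.

We first show that right-handedness, commutativity, freeness and the assumption on the ground ring can all be dropped (Theorem \ref{forest}). With suitable trees this step is elementary, and its proof follows the linearization method of \cite{MP}. Outside the right-handed case, however, distinct trees may cancel, so one might expect a better general formula to exist. Our main result is that there is none (Theorem \ref{optimal}). It compares the forest formula with all formulas obtained by applying the components of the coproduct in any order and multiplying the resulting generators in any order, with arbitrary rational coefficients.

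If a formula is only required to hold for polynomial Hopf algebras over $\QM$, one can do better. Theorem \ref{hook} gives a formula with hook length denominators. For nonnegative structure constants, it improves on the forest formula exactly when the algebra is not right-handed. This also extends Einziger's criterion beyond incidence algebras. We do not claim that the hook formula is itself unimprovable.

The strongest conceivable statement would be a general formula in which no two terms ever cancel. We disprove it, even in the polynomial case (Proposition \ref{noleast}). We also show that the antipode problem for hypergraphs, discussed in \cite{BBM}, has no solution of a counting type unless the polynomial hierarchy collapses (Theorem \ref{hard}).

The first two sections introduce presentations, trees and universal formulas. The third states and illustrates the two main theorems, which are proved in the next three. The last two sections deal with polynomial Hopf algebras.

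Throughout, $k$ is a commutative ring. For a bialgebra $H$ over $k$, we write $H^+$ for the augmentation ideal, $\ast$ for convolution and $\varepsilon$ for its unit. The iterated coproduct is $\Delta^{[r]}:H\to H^{\otimes r}$, and $\DB(h)=\Delta(h)-h\otimes1-1\otimes h$ for $h\in H^+$. We set $[r]=\{1,\dots,r\}$.

\section{Connected Hopf algebras and their presentations}

A bialgebra $H$ is \emph{connected} if it is the union of submodules $k=H_0\subset H_1\subset\cdots$ such that $\Delta(H_n)$ lies in the image of $\sum_{p+q=n}H_p\otimes H_q$. This covers graded connected bialgebras, and conilpotent bialgebras over a field. Since $(\id-\varepsilon)^{\ast j}$ vanishes on $H_n$ for $j>n$, the antipode $S=\id^{\ast(-1)}$ exists, and
\begin{equation}\label{binom}
\id^{\ast r}=\sum_{j\geq0}\binom rj(\id-\varepsilon)^{\ast j}\qquad(r\in\ZM).
\end{equation}
The case $r=-1$ is the Dyson--Salam formula.

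\begin{definition}
A presentation of $H$ is a family $(b_i)_{i\in X}$ in $H^+$ generating $H$ as an algebra, together with finite expansions
\begin{equation}\label{cop}
\DB(b_i)=\sum_{I,J}\lambda^i_{I,J}\,b_I\otimes b_J .
\end{equation}
Here $I,J$ are nonempty words on $X$, and $b_{i_1\dots i_p}=b_{i_1}\cdots b_{i_p}$. The presentation is triangular if the indices can be given positive integer degrees such that, whenever $\lambda^i_{I,J}\neq0$, the letters of $I$ and $J$ have smaller degree than $i$.
\end{definition}

The generators may satisfy relations, so the expansions need not be unique. Every connected bialgebra has a triangular presentation. Indeed, choose generators such that, for each $n$, those lying in $H_n$ generate a subalgebra containing $H_n$, and let the degree of $i$ be the least $n$ with $b_i\in H_n$. Then $\DB(b_i)$ is a sum of tensor products of elements of $H_{n-1}\cap H^+$, as required. In the graded case, any homogeneous generators will do. The presentation is right-handed when only one-letter words $I$ occur in (\ref{cop}).

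\section{Trees and schemes}\label{sec:trees}

\begin{definition}
The sets $\mathcal T_i$ of decorated planar rooted trees, with their coefficients $\lambda$ and values $v$, are defined recursively. The one-vertex tree $\bullet_i$ belongs to $\mathcal T_i$, with $\lambda(\bullet_i)=1$ and $v(\bullet_i)=b_i$. If $J=j_1\dots j_q$, $\lambda^i_{I,J}\neq0$ and $T_s\in\mathcal T_{j_s}$, then $\mathcal T_i$ contains the tree $T$ with root decorated by $(i;I)$ and subtrees $T_1,\dots,T_q$, and
\[
\lambda(T)=\lambda^i_{I,J}\,\lambda(T_1)\cdots\lambda(T_q),\qquad v(T)=b_I\,v(T_q)\cdots v(T_1).
\]
\end{definition}

For a triangular presentation, each $\mathcal T_i$ is finite. Let $l(T)$ be the number of vertices of $T$. For a vertex $x$, put $b_x=b_j$ if $x$ is a leaf $\bullet_j$, and $b_x=b_I$ if $x$ is decorated by $(j;I)$.

The \emph{postorder} of $T$ lists the vertices of $T_1,\dots,T_q$, each in postorder, and then the root. Thus $v(T)$ is the product of the $b_x$ in reverse postorder. A \emph{linear extension} of $T$ is a list $\sigma=(x_1,\dots,x_l)$ of its vertices in which each vertex precedes its children. We put $b_\sigma=b_{x_1}\cdots b_{x_l}$. An index $s$ is a \emph{descent} if $x_s$ comes after $x_{s+1}$ in postorder, and $\des(\sigma)$ is the number of descents.

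To discuss optimality we must say what a formula is. For this purpose let $k=\QM$. We call $H$ \emph{free}, or \emph{polynomial}, if it is graded connected and is the free associative, or free commutative, algebra on given homogeneous generators $b_i$. In the polynomial case we take $\lambda^i_{I,J}$ symmetric in the letters of $I$ and in those of $J$. In both cases the structure constants are then unique, and we call $H$ \emph{positive} if they are nonnegative. Let $V$ be the span of the $b_i$. The terms of (\ref{cop}) in which $I$ and $J$ have lengths $p$ and $q$ define a map $\delta_{p,q}:V\to V^{\otimes p}\otimes V^{\otimes q}$.

\begin{definition}
A shape is either a leaf $\bullet$, or a node
\[
[\,m_1\dots m_p\mid m'_1\dots m'_q\,],\qquad p,q\geq1,
\]
whose subtrees are shapes, divided into a left block and a right block. A scheme of length $n$ is a shape with $n$ leaves, together with a total order on these leaves, called the reading order.
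\end{definition}

A scheme $m$ acts on $b\in V$ as follows. Apply $\delta_{p,q}$ at the root, then apply the subtrees to the respective tensor factors, a leaf acting as the identity. Finally, multiply the $n$ factors in the reading order. Dually, schemes are the monomials in the $B_\infty$ operations of \cite{LR}. Coassociativity imposes many linear relations among their actions.

Let $S_n(b)$ be the part of $S(b)$ made of products of $n$ generators, and let $\|h\|$ be the sum of the coefficients of $h\in H$.

\begin{definition}
A universal formula of length $n$ is a formal combination $\Phi=\sum c_m m$ of schemes of length $n$, with $c_m\in\QM$, such that $\sum c_m m(b)=S_n(b)$ for every generator $b$ of every free Hopf algebra. A commutative formula is defined in the same way, with polynomial Hopf algebras. The number of terms of $\Phi$ on a generator $b$ of a positive Hopf algebra is
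\[
N_\Phi(b)=\sum_m|c_m|\,\|m(b)\|.
\]
\end{definition}

Terms are thus counted with their multiplicities, which may be fractional. The number $N_\Phi(b)$ is at least the sum of the absolute values of the coefficients of $S_n(b)$. Equality holds exactly when no two terms with the same value have opposite signs. We then call $\Phi$ \emph{strictly cancellation free} on $b$. In \cite{MP}, ``cancellation free'' has the weaker meaning that each tree occurs once.

The Dyson--Salam and Bogoliubov formulas yield universal formulas, in whichever order the coproducts are iterated. It suffices to expand each coproduct of a word by multiplicativity.

\section{The general forest formula}\label{sec:main}

\begin{theorem}\label{forest}
Let $H$ be a connected bialgebra over a commutative ring, with a triangular presentation. Then
\begin{equation}\label{S}
S(b_i)=\sum_{T\in\mathcal T_i}(-1)^{l(T)}\lambda(T)\,v(T).
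\end{equation}
More generally, for every $r\in\ZM$,
\begin{equation}\label{powers}
\id^{\ast r}(b_i)=\sum_{T\in\mathcal T_i}\lambda(T)\sum_\sigma\binom{r+l(T)-1-\des(\sigma)}{l(T)}\,b_\sigma,
\end{equation}
where $\sigma$ runs over the linear extensions of $T$.
\end{theorem}

For a right-handed polynomial algebra, (\ref{S}) is the formula of \cite{MP}. The symmetry factor of \cite{CP} appears when one forgets the planar structure. Even for commutative algebras, the general case cannot be reduced to that one by changing generators. Right-handed coordinates on a unipotent group give its Lie algebra a compatible preLie product \cite{MP}, and some nilpotent real Lie algebras have no such product \cite{Be}.

A \emph{forest scheme} is a scheme whose left blocks consist of leaves, and which is read as follows at each node: first the left block from left to right, then the subtrees of the right block from right to left. Summing (\ref{S}) over decorations gives a formula which is both universal and commutative:
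\[
Z_n=\sum_{t}z_t\,t,\qquad z_t=(-1)^{\,n-\sum(p-1)} .
\]
Here $t$ runs over the forest schemes of length $n$, and $p$ over the sizes of the left blocks of $t$.

\begin{theorem}\label{optimal}
For every $n\geq2$, there are a positive free Hopf algebra with integer structure constants and a generator $b$ of it such that
\[
N_\Phi(b)>N_{Z_n}(b)
\]
for every universal formula $\Phi\neq Z_n$ of length $n$. In particular, a universal formula that never has more terms than the forest formula is the forest formula.
\end{theorem}

One cannot ask for a formula that is best on every algebra at once. Reversing both the product and the coproduct preserves the antipode, so the mirror image of $Z_n$ also satisfies Theorem \ref{optimal}, and it differs from $Z_n$ when $n\geq3$.

Two examples will illustrate (\ref{S}) before we turn to the proofs. Let $x,y,z$ be noncommuting primitive generators, and let
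\[
\DB(c)=x\otimes y,\qquad\DB(d)=x\otimes z,\qquad\DB(e)=c\otimes z+d\otimes y+x\otimes yz .
\]
The Dyson--Salam formula gives $S(e)=-e+cz+dy+xyz-xyz-xzy$. The four trees give $-e+cz+dy-xzy$ directly. Next, let
\begin{equation}\label{ex}
\DB(x)=0,\qquad\DB(b)=4\,x\otimes x^3+6\,x^2\otimes x^2+4\,x^3\otimes x .
\end{equation}
This presentation is neither right- nor left-handed, and $S(b)=-b+2x^4$. The Dyson--Salam formula obtains the coefficient $2$ as $14-36+24$, with $74$ terms. The forest formula obtains it as $4-6+4$, with $14$ terms. The formula of Section \ref{sec:poly} will obtain it as $1+1$.

\section{Iterated coproducts and linear extensions}

We prove Theorem \ref{forest}. Call a map $f:T\to[r]$ \emph{strict} if $f(x)<f(y)$ whenever $y$ is a child of $x$. Let $C(f)\in H^{\otimes r}$ be the tensor whose $s$-th factor is the product, in postorder, of the $b_x$ with $f(x)=s$. The next lemma extends the expansions of \cite{MP,CP}.

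\begin{lemma}\label{iterated}
For $r\geq1$,
\[
\Delta^{[r]}(b_i)=\sum_{T\in\mathcal T_i}\lambda(T)\sum_{f:T\to[r]\ \mathrm{strict}}C(f).
\]
\end{lemma}

\begin{proof}
For $r=1$ only $\bullet_i$ contributes. For the induction step, write
\begin{align*}
\Delta^{[r+1]}(b_i)={}&1\otimes\Delta^{[r]}(b_i)+b_i\otimes1^{\otimes r}\\
&+\sum\lambda^i_{I,j_1\dots j_q}\,b_I\otimes\Delta^{[r]}(b_{j_1})\cdots\Delta^{[r]}(b_{j_q}).
\end{align*}
The first term accounts for the pairs $(T,f)$ in which the root is not sent to $1$. The second accounts for $\bullet_i$ sent to $1$. In each remaining pair, $f$ sends the root to $1$ and restricts to arbitrary strict maps from $T_1,\dots,T_q$ to $\{2,\dots,r+1\}$. These pairs give the third term.
\end{proof}

The factors $b_I$ are never split in this computation, which is why right-handedness plays no role.

We now use Stanley's decomposition of $P$-partitions \cite{St}. Given a strict map $f$, list the vertices by increasing values of $f$, breaking ties by postorder. We obtain a linear extension $\sigma$, and the product of the factors of $C(f)$ is $b_\sigma$. Along $\sigma$, the map $f$ increases weakly, and strictly at descents. Conversely, any map with this property is strict, because a descent occurs between each vertex and each of its children, and it gives back $\sigma$. There are $\binom{r+l-1-\des(\sigma)}{l}$ such maps, where $l=l(T)$. This proves (\ref{powers}) for $r\geq1$.

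By (\ref{binom}), both sides of (\ref{powers}), as functions $\ZM\to H$, are annihilated by a power of the finite difference operator. Since they agree for $r\geq1$, they agree on $\ZM$. For $r=-1$, the coefficient $\binom{l-2-\des(\sigma)}{l}$ vanishes unless $\des(\sigma)=l-1$. In that case it equals $(-1)^l$, and $\sigma$ is the reverse postorder. This gives (\ref{S}) and proves Theorem \ref{forest}.

Triangularity only serves to make the sums finite. For an arbitrary presentation, $\id\ast S=\varepsilon$ gives
\[
S(b_i)=-b_i-\sum\lambda^i_{I,j_1\dots j_q}\,b_I\,S(b_{j_q})\cdots S(b_{j_1}).
\]
By induction on $N$, the trees with at most $N$ levels therefore compute $S(b_i)$ modulo $(H^+)^{N+1}$. So (\ref{S}) holds, length by length, for any system of free or polynomial generators, and in particular for the arbitrary bases allowed in \cite{MP}.

\section{Series-parallel posets and optimality}

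We prove Theorem \ref{optimal} by testing formulas on one family of posets. The \emph{SP-posets} are built from points, decorated by elements of $[n]$, with two associative operations. The product $PQ$ is the disjoint union, in which each element of $P$ is declared to be \emph{to the left} of each element of $Q$. In the ordinal sum $P\nearrow Q$, each element of $P$ is smaller than each element of $Q$. The following facts are immediate by induction:
\begin{itemize}
\item a subset of an SP-poset, with the induced relations, is an SP-poset;
\item an SP-poset is the product of its connected components, in a unique order;
\item a connected SP-poset with at least two elements is an ordinal sum of two nonempty SP-posets.
\end{itemize}
With the coproduct $\Delta(P)=\sum I\otimes(P\setminus I)$, where $I$ runs over the lower sets of $P$, the SP-posets therefore span a positive free Hopf algebra $\mathcal P$, whose generators are the connected ones. It is the decorated form of Foissy's algebra of WN posets \cite{Fo}, which realizes the free $2$-associative algebra of \cite{LR}.

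Let $\mathcal C_n$ be the finite set of connected SP-posets in which each decoration occurs exactly once. We identify their elements with $1,\dots,n$. All schemes below have length $n$, so that for $P\in\mathcal C_n$, $m(P)$ is a sum of words in these $n$ points.

\begin{definition}
A pair of elements of a poset $P$ is capped if they are incomparable and have a common upper bound. A pair of leaves of a scheme $m$ is parallel if they lie in the same block of the node at which they separate. It is capped if it is parallel and both leaves lie in one left block having at least two subtrees. We write $d(P)$ and $d(m)$ for the numbers of capped pairs.
\end{definition}

In this definition, the left block may belong to the separating node or to one of its ancestors. The theorem rests on two lemmas, proved in the next section.

\begin{lemma}\label{degree}
Let $P\in\mathcal C_n$. If $d(m)>d(P)$, then $m(P)=0$. At most one forest scheme $t$ with $d(t)=d(P)$ satisfies $t(P)\neq0$, and $t(P)$ is then a single word with coefficient $1$.
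\end{lemma}

\begin{lemma}\label{separate}
For every scheme $m$, there is $P\in\mathcal C_n$ with $d(P)=d(m)$ such that the word $12\dots n$ occurs in $m(P)$, but does not occur in $t(P)$ for any forest scheme $t\neq m$ with $d(t)=d(m)$.
\end{lemma}

Let $K$ be the finite-dimensional space of combinations $\Psi=\sum\psi_mm$ that act as zero in all free Hopf algebras. The universal formulas are the $Z_n+\Psi$ with $\Psi\in K$. Let $\mathcal F$ be the set of forest schemes. Since $|z_t+\psi_t|\geq1+z_t\psi_t$, we have
\begin{equation}\label{G}
N_{Z_n+\Psi}(P)-N_{Z_n}(P)\geq G_P(\Psi):=\sum_{t\in\mathcal F}z_t\psi_t\|t(P)\|+\sum_{m\notin\mathcal F}|\psi_m|\,\|m(P)\|.
\end{equation}
Let $G_j$ be the sum of the $G_P$ over the $P\in\mathcal C_n$ with $d(P)=j$. Fix $\Psi\neq0$ in $K$, and let $e$ be the least value of $d(m)$ with $\psi_m\neq0$. We claim that
\begin{equation}\label{lex}
G_j(\Psi)=0\ \text{ for }j<e,\qquad G_e(\Psi)>0 .
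\end{equation}

The first assertion follows from Lemma \ref{degree}. Suppose $d(P)=e$. By the same lemma, the first sum in (\ref{G}) reduces to at most one term $z_t\psi_t$, where $d(t)=e$ and $t(P)$ is a word. Write $\langle h,w\rangle$ for the coefficient of a word $w$ in $h$. Taking the coefficient of $t(P)$ in $\Psi(P)=0$ gives
\[
|\psi_t|\leq\sum_{m\notin\mathcal F}|\psi_m|\,\langle m(P),t(P)\rangle .
\]
Hence
\begin{equation}\label{surplus}
G_P(\Psi)\geq\sum_{m\notin\mathcal F}|\psi_m|\sum_{w\neq t(P)}\langle m(P),w\rangle\geq0,
\end{equation}
where the condition on $w$ is void if there is no such $t$.

Some $m\notin\mathcal F$ with $d(m)=e$ has $\psi_m\neq0$. Otherwise, choose $t\in\mathcal F$ with $d(t)=e$ and $\psi_t\neq0$, and let $P$ be the poset that Lemma \ref{separate} attaches to $t$. Lemma \ref{degree} would give $\Psi(P)=\psi_t\,t(P)\neq0$, a contradiction. For the poset attached to such an $m$, the middle term of (\ref{surplus}) is positive, because of the word $12\dots n$. This proves (\ref{lex}).

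It remains to find one generator that works for all $\Psi$. The intersection of $K$ with a closed coordinate orthant is a cone generated by finitely many nonzero vectors, and each $G_j$ is linear on it. Put $D=\binom n2$. By (\ref{lex}), if $M$ is a large enough integer, then $\sum_{j=0}^DM^{D-j}G_j$ is positive on all these vectors, for all orthants. It is then positive on $K\setminus\{0\}$.

Let $u=\sum_{P\in\mathcal C_n}M^{D-d(P)}P$. Adjoin to $\mathcal P$ a free generator $b$ of degree $n$ such that $b-u$ is primitive. Since $\DB(b)=\DB(u)$, the structure constants are still nonnegative integers, and $m(b)=m(u)$ for all schemes of length $n$. By (\ref{G}),
\[
N_{Z_n+\Psi}(b)-N_{Z_n}(b)\geq\sum_jM^{D-j}G_j(\Psi)>0
\]
for every nonzero $\Psi\in K$. Theorem \ref{optimal} follows.

\section{Schemes and their realizations}

Let $P\in\mathcal C_n$. A \emph{realization} of $m$ in $P$ is a bijection from the leaves of $m$ to $P$ with two properties at every node. First, the image of the left block is a lower set in the image of the node. Second, in each block, the images of the subtrees are, in order, the connected components of the image of the block.

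By the definition of the coproduct, $m(P)$ is the sum, over all realizations, of the word read on the leaves. The image of a node is connected, so it has the form $Q_1\nearrow Q_2$ with $Q_1,Q_2$ nonempty.

\subsection{Proof of Lemma \ref{degree}}

Consider a realization of $m$. Parallel leaves go to different components of a subposet, so their images are incomparable. Let $I\subset Q_1\nearrow Q_2$ be the image of a left block with at least two subtrees. If the lower set $I$ met $Q_2$, it would be equal to $Q_1\nearrow(I\cap Q_2)$ and would be connected. Hence $I\subset Q_1$, and any element of $Q_2$ is an upper bound for $I$. So capped pairs go to capped pairs, and $d(m)\leq d(P)$.

Now consider a realization of a forest scheme $t$ with $d(t)=d(P)$. It induces a bijection on capped pairs. Since the left blocks of $t$ consist of leaves, they are pairwise disjoint, and we obtain:
\begin{itemize}
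\item[(a)] two elements of $P$ form a capped pair if and only if they lie in the same left block of $t$.
\end{itemize}
Take a node with image $Q=Q_1\nearrow Q_2$. Its left block is a nonempty lower set and an antichain, so it consists of minimal elements of $Q$. Any two minimal elements of $Q$ lie in $Q_1$ and form a capped pair. By (a), the left block is therefore the set of all minimal elements of $Q$. The right block consists of the components of the remainder. Thus $P$ determines $t$ and its realization, starting from the root. This proves the lemma.

We record one more property of this realization:
\begin{itemize}
\item[(b)] if $x$ is to the left of $y$ and $\{x,y\}$ is not capped, then $y$ precedes $x$ in $t(P)$.
\end{itemize}
Indeed, let $Q_1\nearrow Q_2$ be the image of the node at which $x$ and $y$ separate. As they are incomparable and not capped, both lie in $Q_2$, hence in the right block. That block is read from right to left.

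\subsection{Proof of Lemma \ref{separate}}

Number the leaves of $m$ in the reading order. We define two SP-posets on these leaves. The first, $\widetilde P(m)$, is a point if $m$ is a leaf. For $m=[m_1\dots m_p\mid m'_1\dots m'_q]$, it is
\[
\widetilde P(m)=\big(\widetilde P(m_1)\cdots\widetilde P(m_p)\big)\nearrow\big(\widetilde P(m'_1)\cdots\widetilde P(m'_q)\big).
\]
The identity is a realization of $m$ in $\widetilde P(m)$, and the incomparable pairs of $\widetilde P(m)$ are the parallel pairs of $m$.

The second poset comes with a decomposition $P(m)=A\nearrow C$. For a leaf, $A$ is a point and $C$ is empty. For a node, put $R=P(m'_1)\cdots P(m'_q)$ and proceed as follows.
\begin{itemize}
\item If $p\geq2$, take $A=\widetilde P(m_1)\cdots\widetilde P(m_p)$ and $C=R$.
\item If $p=1$ and $P(m_1)=A_1\nearrow C_1$, take $A=A_1$, and choose either $C=C_1R$ or $C=RC_1$.
\end{itemize}
In both cases $P(m)$ is connected, and the left block is a lower set with complement $R$. The poset induced on it is $A$ if $p\geq2$, and $P(m_1)$ if $p=1$. By induction, the identity is a realization of $m$, so $12\dots n$ occurs in $m(P(m))$.

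The capped pairs of $A\nearrow C$ are the incomparable pairs of $A$, together with the capped pairs of the components of $C$. For $p\geq2$, these are the parallel pairs of the left block and the capped pairs of the $P(m'_s)$. For $p=1$, they are the capped pairs of $P(m_1)$ and of the $P(m'_s)$. By induction, $P=P(m)$ and $m$ have the same capped pairs, whatever choices are made. In particular $d(P)=d(m)$.

Let $t$ denote a forest scheme with $d(t)=d(m)$ and $t(P)\neq0$, if there is one. There are three cases.
\begin{enumerate}
\item All left blocks of $m$ consist of leaves. The identity then realizes the forest scheme with the same shape as $m$. By Lemma \ref{degree}, this scheme is $t$, and $t(P)=12\dots n$ only if the reading orders agree, that is, if $t=m$.

\item Some left block with at least two subtrees has a subtree which is not a leaf. Take leaves $x$ and $y$ in the left and right blocks of the root of that subtree, and a leaf $z$ in another subtree of the block. Then $\{x,z\}$ and $\{y,z\}$ are capped, but $\{x,y\}$ is not. By (a), there is no $t$.

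\item Neither of these holds. Then the recursion defining $P$ visits every node, and at some node $p=1$ and $m_1$ is not a leaf. At this node $C_1\neq\emptyset$. Pick $x\in C_1$ and $y\in R$. They are not parallel in $m$, so they are not capped in $P$. Choose between $C_1R$ and $RC_1$ so that the smaller of the two numbers $x,y$ is on the left. By (b), the larger one comes first in $t(P)$, so $t(P)\neq12\dots n$.
\end{enumerate}
This proves the lemma.

\section{Polynomial Hopf algebras and hook lengths}\label{sec:poly}

From now on $H$ is polynomial, in the sense of Section \ref{sec:trees}. A \emph{ladder} is a tree in which no vertex has more than one child.

\begin{definition}
The set $\mathcal U_i$ consists of the ladders of $\mathcal T_i$, and of the tuples $U=(T;U_1,\dots,U_q)$ in which $T$ is a ladder of some $\mathcal T_j$, $U_s\in\mathcal U_{j_s}$, and $\lambda^i_{j,\,j_1\dots j_q}\neq0$. For such a tuple, put
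\begin{gather*}
\lambda(U)=\lambda^i_{j,\,j_1\dots j_q}\,\lambda(T)\prod_s\lambda(U_s),\\
v(U)=v(T)\prod_sv(U_s),\qquad l(U)=l(T)+\sum_sl(U_s).
\end{gather*}
The hook product $h(U)$ is the length of the monomial $v(U)$ multiplied by $\prod_sh(U_s)$. For a ladder, the last product is empty.
\end{definition}

\begin{theorem}\label{hook}
In every polynomial Hopf algebra,
\begin{equation}\label{hookS}
S(b_i)=\sum_{U\in\mathcal U_i}\frac{(-1)^{l(U)}}{h(U)}\,\lambda(U)\,v(U).
\end{equation}
Suppose that $H$ is positive, and consider the unsigned sums
\[
Y_i=\sum_{T\in\mathcal T_i}\lambda(T)v(T),\qquad W_i=\sum_{U\in\mathcal U_i}\frac{\lambda(U)v(U)}{h(U)} .
\]
Then $W_i\leq Y_i$ coefficientwise, with equality for all $i$ if and only if $H$ is right-handed.
\end{theorem}

\begin{proof}
Write $x=(b_i)_{i\in X}$, and view the coproduct as the group law
\[
F_i(x,y)=x_i+y_i+\sum\lambda^i_{I,J}x_Iy_J .
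\]
Let $A(x,y)$ and $B(x,y)$ be its Jacobian matrices with respect to $x$ and $y$. Put $L=B(x,0)$ and $R(y)=A(0,y)$, so that
\[
L_{ij}=\delta_{ij}+\sum_I\lambda^i_{I,j}\,x_I,\qquad R(y)_{ij}=\delta_{ij}+\sum_J\lambda^i_{j,J}\,y_J .
\]
These matrices have finitely many nonzero entries in each row and are unitriangular for the degree. All the inverses below are thus given by geometric series that terminate in each row. Differentiating $F(F(x,u),y)=F(x,F(u,y))$ at $u=0$ gives
\begin{equation}\label{AL}
A(x,y)\,L=B(x,y)\,R(y).
\end{equation}

Let $E$ be the derivation that multiplies a monomial by its length. The vector $s=(S(b_i))$ satisfies $F(x,s)=0$, so $A(x,s)x+B(x,s)Es=0$. By (\ref{AL}),
\begin{equation}\label{ode}
Es=-R(s)\,L^{-1}x .
\end{equation}
This is a logarithmic derivative identity, of the kind attached to the Dynkin operator in \cite{EGP}, with the length in place of the grading. The $j$-th entry of $-L^{-1}x=-\sum_{r\geq0}(1-L)^rx$ is the sum of $(-1)^{l(T)}\lambda(T)v(T)$ over the ladders $T\in\mathcal T_j$. Substitute this in (\ref{ode}) and divide each monomial by its length. Formula (\ref{hookS}) follows by induction on the degree of $i$.

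The recursive definitions of $\mathcal T_i$ and $\mathcal U_i$ give
\[
2Y=F(x,Y),\qquad EW=R(W)(2-L)^{-1}x .
\]
Evaluate $A$ and $B$ at $(x,Y)$. The first identity yields $EY=(2-B)^{-1}Ax$. By (\ref{AL}), we have $A(2-L)-(2-B)R(Y)=2(A-R(Y))$. Therefore
\begin{align*}
E(Y-W)={}&\big(R(Y)-R(W)\big)(2-L)^{-1}x\\
&+2\,(2-B)^{-1}\big(A-R(Y)\big)(2-L)^{-1}x .
\end{align*}
If $H$ is positive, the matrices $(2-L)^{-1}-1$, $(2-B)^{-1}-1$ and $A-R(Y)=A(x,Y)-A(0,Y)$ have nonnegative coefficients. Row $i$ of $R$ involves only variables of smaller degree than $i$. By induction on the degree, both terms are nonnegative, and $W\leq Y$.

If $H$ is right-handed, then $A=R(Y)$, and the same induction gives $W=Y$. Otherwise the second term is at least $2(A-R(Y))x$. This vector is nonzero, since some $\lambda^i_{I,J}$ with $I$ of length at least two is positive.
\end{proof}

A ladder is described by a shape $[\bullet\dots\bullet\mid[\bullet\dots\bullet\mid\cdots]]$, and a tuple by $[T\mid U_1\dots U_q]$. Since $l$ and $h$ do not depend on the indices, (\ref{hookS}) defines a commutative formula in each length. Its number of terms on $b_i$, summed over all lengths, is at most $\|W_i\|$, whereas the forest formula has $\|Y_i\|$ terms.

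\begin{corollary}
For a positive polynomial Hopf algebra, the following are equivalent:
\begin{enumerate}
\item it is right-handed;
\item the forest formula is strictly cancellation free on every generator;
\item no commutative formula has fewer terms than the forest formula on any generator.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (1), the sign of a term is determined by the length of its value, which gives (2). The triangle inequality shows that (2) implies (3). Theorem \ref{hook} shows that (3) implies (1).
\end{proof}

For incidence Hopf algebras, the equivalence of (1) and (2) is Einziger's \cite{Ei}.

\section{Unavoidable cancellations}

We use the Hopf algebra of hypergraphs of \cite{BBM}. Edges have at least two vertices, the product is disjoint union, and $\Delta(G)=\sum_IG|_I\otimes G|_{I^c}$, where $G|_I$ keeps the edges contained in the vertex set $I$. It is a positive polynomial Hopf algebra on the connected hypergraphs.

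If $G$ has $n$ vertices, the coefficient of the edgeless hypergraph $\bullet^n$ in $\id^{\ast r}(G)$ is, for $r\geq1$, the number $\chi_G(r)$ of $r$-colourings with no monochromatic edge. By (\ref{binom}), $\chi_G$ is a polynomial, and the coefficient of $\bullet^n$ in $S(G)$ is $\chi_G(-1)$.

\begin{proposition}\label{noleast}
No commutative formula of length $4$ has the least number of terms on all positive polynomial Hopf algebras simultaneously. In particular, none is strictly cancellation free on all of them.
\end{proposition}

\begin{proof}
Suppose that $\Phi=\sum c_mm$ always has the least number of terms. If some commutative formula has only positive terms on $b$, then
\[
\sum|c_m|\,\|m(b)\|\leq\|S_4(b)\|=\sum c_m\|m(b)\|,
\]
so $c_m\geq0$ whenever $m(b)\neq0$.

This applies to $Z_4$ on the Connes--Kreimer algebra of rooted trees, which is right-handed when trunks are written on the left. A scheme with a single subtree in each left block is nonzero on some rooted tree: recursively, graft the trees for the right block on the root of the tree for the left block. Such schemes therefore have $c_m\geq0$. By symmetry, so do the schemes with a single subtree in each right block. The only other shape with four leaves is $[\bullet\bullet\mid\bullet\bullet]$. It is nonzero on the generator $b$ of the commutative version of (\ref{ex}), on which the two terms of length $4$ in (\ref{hookS}) are positive.

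Hence all the $c_m$ are nonnegative, and $S_4$ has nonnegative coefficients in every positive polynomial Hopf algebra. But if $G$ consists of the four triples on four vertices, then $\chi_G(-1)=6-36+24=-6$.
\end{proof}

One might still hope for a formula of a different nature, adapted to a given algebra. By a \emph{combinatorial formula} for hypergraphs we mean an expansion $S(G)=\sum_{\omega\in\Omega(G)}\pm G_\omega$, for connected $G$, with the following properties. The $\omega$ are strings of length polynomial in the size of $G$. Membership in $\Omega(G)$ can be decided, and the hypergraph $G_\omega$ computed, in polynomial time. The Dyson--Salam and forest formulas are of this type.

Recall that $\mathsf{C_=P}$ is the class of languages $\{w:f(w)=g(w)\}$ with $f,g\in\mathsf{\#P}$. We use the following result \cite[\S3.1]{IPP}: if the vanishing of an integer-valued function is $\mathsf{C_=P}$-hard under many-one reductions, and its absolute value is in $\mathsf{\#P}$, then the polynomial hierarchy collapses to its second level.

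\begin{theorem}\label{hard}
Deciding whether $\chi_G(-1)=0$ is $\mathsf{C_=P}$-hard for connected $3$-uniform hypergraphs. Consequently, no combinatorial formula for the antipode of hypergraphs is strictly cancellation free, unless the polynomial hierarchy collapses to its second level.
\end{theorem}

\begin{proof}
Let $f,g\in\mathsf{\#P}$. From an input $w$, the parsimonious Cook--Levin reduction produces in polynomial time a formula $\theta(u_1,\dots,u_s)$ in conjunctive normal form, having $f(w)$ satisfying assignments with $u_1$ false and $g(w)$ with $u_1$ true.

We build a graph $\Gamma$ by a variant of the construction of \cite{RS}. Join $u_j$ to $\bar u_j$ for each $j$, and join an extra vertex $z$ to $\bar u_1$. For each clause of $\theta$, and for each of the clauses $u_j\vee\bar u_j$ and $z\vee\bar u_1$, add a vertex joined to the members of that clause.

Consider $\sum_I(-1)^{|I|}$, over the independent sets of $\Gamma$, and fix the part $I_0$ of $I$ outside the clause vertices. A clause vertex contributes a factor $1$ if it has a neighbour in $I_0$, and $1-1=0$ otherwise. The surviving sets $I_0$ are thus the satisfying assignments of $\theta$, with $z$ added exactly when $u_1$ is true. The sum is therefore $(-1)^s(f(w)-g(w))$.

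Let $N$ be the number of vertices of $\Gamma$. Attach a pendant vertex to each of them. Then, as in \cite{ZD}, add one new vertex $o$ to every edge. We obtain a connected $3$-uniform hypergraph $G$. A colouring of $G$ has no monochromatic edge exactly when the other vertices having the colour of $o$ form an independent set of the enlarged graph. Summing over the colours of the pendant vertices gives
\[
\chi_G(r)=r\sum_I(r-1)^{|I|}\big(r(r-1)\big)^{N-|I|},
\]
where $I$ again runs over the independent sets of $\Gamma$. Hence
\[
\chi_G(-1)=(-1)^{s+1}\,2^N\big(f(w)-g(w)\big),
\]
which proves hardness.

In a strictly cancellation free combinatorial formula, $|\chi_G(-1)|$ is the number of $\omega\in\Omega(G)$ for which $G_\omega$ has no edge. This function is in $\mathsf{\#P}$, and the quoted result applies.
\end{proof}

\end{document}
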